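\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[SQG with finite Hamiltonian]{Global weak solutions for SQG in bounded domains for all data with finite Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
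\begin{abstract}
We show that the inviscid SQG equation in an arbitrary bounded planar domain has a global weak solution for every initial datum with finite Hamiltonian. The Hamiltonian equals its initial value at all times but at most one, and no $L^p$ norm, $1\le p\le\infty$, exceeds its initial value.
\end{abstract}
\maketitle

\section{Introduction}
The Hamiltonian of the surface quasigeostrophic equation (SQG) \cite{cmt} is the square of an $H^{-1/2}$ norm. Like the kinetic energy in the Euler equation, it suffices to define the nonlinearity but not to pass to weak limits in it. For this reason, constructions of global weak solutions by compactness ask for additional integrability. Resnick \cite{Res} treated data in $L^2$, and Marchand \cite{Mar} data in $L^p$, $p>\frac43$. In smooth bounded domains, Constantin and H.~Q.~Nguyen \cite{CN} obtained $L^2$ solutions with constant Hamiltonian, and more singular velocities were considered in \cite{Ng}. The exponent $\frac43$ was reached on the torus by De Rosa, Latocca and Park \cite{DLP}, see also \cite{DY}. The widest class so far is due to Constantin, Ignatova and Q.-H.~Nguyen \cite{CIN}, who took data in the Lorentz space $L^{4/3,2}$, in the plane and in smooth bounded domains. The larger spaces $L^{4/3,q}$, $q>2$, do not control the Hamiltonian. General $H^{-1/2}$ data are allowed when dissipation is present \cite{Mar,Kum}. Convex integration has produced many weak solutions on the torus \cite{BSV,HZZ,BJN}, but not solutions with arbitrary data whose Hamiltonian stays below its initial value. For the periodic Euler equation, the corresponding question was left open by \cite{Wie,SW} and was answered very recently in \cite{Euler}. Here we construct such solutions of inviscid SQG for all data with finite Hamiltonian, with no assumption on the boundary, and we keep the $L^p$ bounds of the transport equation down to $p=1$.

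Let $\Omega\subset\R^2$ be a bounded open set, let $\Lambda=(-\Delta)^{1/2}$ be the square root of its Dirichlet Laplacian, and let $0<s<1$. We study
\begin{equation}\label{SQG}
\pa_t\theta+u\cdot\na\theta=0,\qquad u=\na^\perp\Lambda^{-2s}\theta ,
\end{equation}
which is SQG when $s=\frac12$. The Hamiltonian, its domain and the critical exponent are
\[
H(\theta)=s\|\Lambda^{-s}\theta\|_{L^2}^2,\qquad X=\cD(\Lambda^{-s}),\qquad p_s=\frac2{1+s}.
\]
For $\phi\in C_0^\infty(\Omega)$, the form $\theta\mapsto\int_\Omega\theta u\cdot\na\phi\,dx$ has a unique continuous extension from $H^1_0(\Omega)$ to $X$, denoted by $\langle N(\theta),\phi\rangle$ (Lemma \ref{stress}). A \emph{weak solution} with datum $\theta_0$ is a weakly continuous map $\theta:[0,\infty)\to X$ such that
\begin{equation}\label{weak}
\langle\theta(t)-\theta_0,\phi\rangle=\int_0^t\langle N(\theta(t')),\phi\rangle\,dt'\qquad\text{for all }t\ge0,\ \phi\in C_0^\infty(\Omega).
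\end{equation}
It is \emph{admissible} if $H(\theta(t))\le H(\theta_0)$ for all $t$. For $f,g\in L^1(\Omega)$ we write $f\prec g$ if $\int_0^\tau f^*\le\int_0^\tau g^*$ for all $\tau>0$, where $f^*$ is the decreasing rearrangement of $|f|$. We prove the following.

\begin{theo}\label{main}
For every $\theta_0\in X$ there is an admissible weak solution $\theta$ of \eqref{SQG} with datum $\theta_0$ and with these properties.

{\rm(i)} At every $t\ge0$, with the possible exception of one positive time, $\theta$ is strongly continuous in $X$ and
\begin{equation}\label{Ha}
H(\theta(t))=H(\theta_0).
\end{equation}

{\rm(ii)} If $\theta_0$ is also in $L^1(\Omega)$, then $\theta(t)\in L^1(\Omega)$ and $\theta(t)\prec\theta_0$ for all $t\ge0$. In particular,
\begin{equation}\label{Lp}
\|\theta(t)\|_{L^p}\le\|\theta_0\|_{L^p}\qquad\text{for all }t\ge0,\ 1\le p\le\infty .
\end{equation}

{\rm(iii)} If $\theta_0\in L^{p_s,2}(\Omega)$, there is no exceptional time.
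\end{theo}

The construction also describes the set of solutions.

\begin{theo}\label{second}
Let $\theta_0\in X$.

{\rm(i)} There is $T_*\in[0,\infty]$ such that all admissible weak solutions with datum $\theta_0$ coincide for $t\le T_*$, while at each $t>T_*$ those satisfying Theorem \ref{main}{\rm(i)} take infinitely many different values.

{\rm(ii)} If $E$ is continuous and $E(t)>E(0)=H(\theta_0)$ for $t>0$, there is a weak solution $\theta\in C([0,\infty);X)$ with datum $\theta_0$ and $H(\theta(t))=E(t)$ for all $t$.

{\rm(iii)} Let $\Omega$ be smooth, connected and not a disc. Then Theorem \ref{main} and {\rm(i), (ii)} remain true when \eqref{weak} is imposed for all $\phi\in C^2(\overline\Omega)$ vanishing on $\pa\Omega$. In this formulation, let $\tilde\theta\in C^1([0,T];X)$ be a solution such that $\Lambda^{-2s}\tilde\theta$ belongs to $C([0,T];C^2(\overline\Omega))$ and vanishes on $\pa\Omega$. Then every admissible weak solution with the same datum equals $\tilde\theta$ on $[0,T]$.
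\end{theo}

\begin{rema}
For $s=\frac12$ and smooth planar $\Omega$, Theorem \ref{main} gives the theorem of \cite{CN} when $\theta_0\in L^2$, and the conservative solutions of \cite{CIN} when $\theta_0\in L^{4/3,2}$. The nonlinear terms used there agree with $N$ by density. The new data include all functions in $L^p\cap X$ with $1\le p<\frac43$, and the singular measures and distributions that lie in $X$. Outside $L^{p_s,2}$ we use convex integration, and we do not claim that the solutions are vanishing viscosity limits.

We do not know whether the exceptional time ever occurs. When it does, it cannot be avoided: by Step 3 of the proof, every admissible solution satisfying Theorem \ref{main}(ii) agrees with ours up to and including that time.
\end{rema}

\begin{rema}
The proof rests on an alternative. If $\theta_0\in L^{p_s,2}$, the set $\{f\prec\theta_0\}$ is compact in $X$; this is the mechanism of \cite{DLP,CIN}. If $\theta_0\in L^1\setminus L^{p_s,2}$, we show that the set contains enough concentration to carry out convex integration inside it, with no waste of Hamiltonian (Theorem \ref{blocks}). This is the main new ingredient.

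Several other ideas have antecedents. The double divergence form of $N$ and its optimal bound, in the absence of boundaries, are due to Isett and Ma \cite{IM}. Its continuity on $\cD(\Lambda^{-1/2})$ in bounded domains appears in \cite{AL}. Our subsolutions are a variant of energy-variational solutions \cite{EL}, and restarting and averaging generalized solutions is familiar from selection arguments \cite{BFH}. Step 3 below is not specific to SQG, and in view of \cite{Euler}, which we do not use, we claim no priority for it. The passage from strict subsolutions to solutions goes back to De Lellis and Sz\'ekelyhidi \cite{DS}. Fast travelling blocks with temporal correctors come from \cite{BV,BCV}. Recovering a stress as a time average of concentrated moving blocks is an idea of Bru\`e, Colombo and Kumar \cite{BCK}, adapted to SQG in \cite{BJN}.
\end{rema}

\section{Preliminaries}
Let $\varphi_j\in H_0^1(\Omega)$ be an orthonormal basis of $L^2(\Omega)$ with $-\Delta\varphi_j=\lambda_j\varphi_j$. For $\alpha\in\R$, the space $\cD(\Lambda^\alpha)$ consists of the series $f=\sum f_j\varphi_j$ with $\|f\|_{\alpha,D}^2=\sum\lambda_j^\alpha f_j^2<\infty$. These spaces are compactly nested, $\cD(\Lambda)=H^1_0(\Omega)$, and $X\subset H^{-1}(\Omega)$ is a space of distributions. We give $X$ the norm $\|f\|=H(f)^{1/2}$, with inner product $(\cdot,\cdot)$. By interpolation, extension by zero maps $\cD(\Lambda^\alpha)$ into $H^\alpha(\R^2)\subset L^{2/(1-\alpha),2}(\R^2)$ for $0<\alpha<1$. Duality gives
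\begin{equation}\label{sob}
\|f\|_{-\alpha,D}\le C\|f\|_{L^{p_\alpha,2}}\le C\|f\|_{L^{p_\alpha}},\qquad p_\alpha=\frac2{1+\alpha},\quad 0<\alpha<1 .
\end{equation}
We use the following facts about rearrangements \cite{BS}. For each $\tau>0$,
\begin{equation}\label{m}
m_f(\tau):=\int_0^\tau f^*=\sup\Big\{\int_\Omega f\varphi\,dx:\ \|\varphi\|_{L^\infty}\le1,\ \|\varphi\|_{L^1}\le\tau\Big\}
\end{equation}
is a continuous norm on $L^1(\Omega)$. The relation $f\prec g$ implies $\|f\|_{L^p}\le\|g\|_{L^p}$ for $1\le p\le\infty$. Finally,
\[
\|f\|_{L^{p_s,2}}^2=\int_0^\infty\tau^{s-2}m_f(\tau)^2d\tau\simeq\int_0^\infty\tau^sf^*(\tau)^2d\tau .
\]
If $f\in X\cap L^1$ and $\varphi\in H_0^1\cap L^\infty$, the duality pairing $\langle f,\varphi\rangle$ equals $\int f\varphi$. Indeed, $\varphi$ is the limit, in $H^1_0$ and almost everywhere, of a uniformly bounded sequence in $C_0^\infty(\Omega)$.

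\begin{lemm}\label{orbit}
For $g\in L^1(\Omega)$, the set $\cC_g=\{f\in X\cap L^1:f\prec g\}$ is convex, weakly closed in $X$ and invariant under $e^{t\Delta}$. If $g\in L^{p_s,2}$, it is compact in $X$.
\end{lemm}
\begin{proof}
The set $\{f\prec g\}$ is convex, closed and uniformly integrable in $L^1$, hence weakly compact there. Thus $\cC_g$ is convex and closed in $X$, and so weakly closed. The semigroup $e^{t\Delta}$ is symmetric, contracts $L^1$ and $L^\infty$, and maps $L^\infty$ into $H^1_0\cap L^\infty$. By \eqref{m}, $e^{t\Delta}f\prec f$ for $f\in X\cap L^1$.

Let $g\in L^{p_s,2}$, $f\prec g$ and $f_k=f\mathbf 1_{\{|f|>k\}}$. Then $m_{f_k}(\tau)\le m_g(\min\{\tau,\|g\|_{L^1}/k\})$. By dominated convergence and \eqref{sob}, $\|f_k\|\to0$ as $k\to\infty$, uniformly in $f$. For fixed $k$, the functions $f-f_k$ are bounded in $L^2$ and so precompact in $X$. Hence $\cC_g$ is totally bounded.
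\end{proof}

We treat two classes $\cT$ of test functions at the same time:
\begin{itemize}
\item[(A)] $\Omega$ is any bounded open set and $\cT=C_0^\infty(\Omega)$;
\item[(B)] $\Omega$ is smooth, connected and not a disc, and $\cT=\{\phi\in C^2(\overline\Omega):\phi|_{\pa\Omega}=0\}$.
\end{itemize}
From now on \eqref{weak} is required for all $\phi\in\cT$. For $v,w\in\R^2$ we put $v^\perp=(-v_2,v_1)$ and
\[
q(v,w)=(v_1w_1-v_2w_2,\ v_1w_2+v_2w_1),\quad q(v)=q(v,v),\quad L\phi=\big(\pa_1\pa_2\phi,\ \tfrac12(\pa_2^2-\pa_1^2)\phi\big).
\]
Since $q$ is complex multiplication, $|q(v,w)|=|v||w|$, and $v\mapsto q(v)$ is onto. Moreover,
\begin{equation}\label{alg}
q(v)\cdot L\phi=v\cdot(\na^2\phi)v^\perp=-v\otimes v:\na\na^\perp\phi .
\end{equation}
In both cases,
\begin{equation}\label{korn}
\|\phi\|_{C^{1,1/2}(\overline\Omega)}\le C\|\phi\|_{W^{2,4}}\le C\|L\phi\|_{L^4},\qquad\phi\in\cT.
\end{equation}
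The first inequality is Morrey's. In case (A), the second is the Calder\'on--Zygmund estimate for the elliptic operator $L$ on $\R^2$, with Poincar\'e's inequality. In case (B) we apply Korn's inequality $\|\na b\|_{L^4}\le C(\|\na b+\na b^T\|_{L^4}+\|b\|_{L^4})$ (see \cite{DRS}) to $b=\na^\perp\phi$. By the usual compactness argument, it then suffices that $L$ be injective on $W^{2,4}\cap W_0^{1,4}$. Now $L\phi=0$ forces $\phi=c_2|x|^2+c_1\cdot x+c_0$, and a nonzero function of this form vanishes on $\pa\Omega$ only if $\Omega$ is a disc.

For $R\in L^1(\Omega;\R^2)$, let $[R]$ be the functional $\phi\mapsto\int_\Omega R\cdot L\phi\,dx$ on $\cT$. These functionals form a Banach space $Q$ under the quotient norm
\[
\|f\|_Q=\inf\{\|R\|_{L^1}:\ [R]=f\}.
\]
By \eqref{korn} and the Hahn--Banach theorem, a linear functional $f$ on $\cT$ obeys
\begin{equation}\label{HB}
|\langle f,\phi\rangle|\le A\|\phi\|_{W^{2,4}}\ \text{ for all }\phi\in\cT\quad\Longrightarrow\quad f\in Q,\quad\|f\|_Q\le CA .
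\end{equation}
Hence $L^1$ and $H^{-1}$ embed continuously in $Q$, and $X$ embeds compactly. In particular, a bounded sequence in $X$ converges weakly if and only if it converges in $Q$.

Let $J_\mu=(\mu-\Delta)^{-1}$ and $d\nu=\pi^{-1}\sin(\pi s)\mu^{-s}d\mu$ on $(0,\infty)$. For $\lambda>0$,
\begin{equation}\label{nu}
\int\frac{d\nu}{\mu+\lambda}=\lambda^{-s},\qquad\int\frac{d\nu}{(\mu+\lambda)^2}=s\lambda^{-1-s}.
\end{equation}
The second identity shows that $f\mapsto\na J_\mu f$ is an isometry from $X$ into $L^2(dx\,d\nu)$. We define
\[
N(f,g)=\Big[\int q(\na J_\mu f,\na J_\mu g)\,d\nu\Big]\in Q,\qquad B(f,g)=\int\|\na J_\mu f\|_{L^2}\|\na J_\mu g\|_{L^2}\,d\nu ,
\]
and $N(f)=N(f,f)$. Then
\begin{equation}\label{sharp}
\max\{\|N(f,g)\|_Q,\ |(f,g)|\}\le B(f,g)\le\|f\|\|g\|,\qquad\|N(f)\|_Q\le H(f).
\end{equation}
The constant $1$ in the last inequality is essential below. Fix $\delta=\frac12\min\{s,1-s\}$. The Cauchy--Schwarz inequality with weights $\mu^{\pm\delta}$, and the isometry with $s\mp\delta$ in place of $s$, give
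\begin{equation}\label{off}
B(f,g)\le C\|f\|_{-s+\delta,D}\|g\|_{-s-\delta,D}.
\end{equation}

\begin{lemm}\label{stress}
{\rm(i)} Let $G_m=\int_0^mJ_\mu\,d\nu$. For $\theta\in L^2$ and $\phi\in\cT$,
\begin{equation}\label{trunc}
\Big|\int_\Omega\theta\,\na^\perp G_m\theta\cdot\na\phi\,dx-\langle N(\theta),\phi\rangle\Big|\le Cm^{-s}\|\theta\|_{L^2}^2\|L\phi\|_{L^\infty}.
\end{equation}
If also $\Lambda^{-2s}\theta\in H^1_0$, which is automatic for $s\ge\frac12$, then $\langle N(\theta),\phi\rangle=\int_\Omega\theta u\cdot\na\phi\,dx$.

{\rm(ii)} If $g$ stays bounded in $X$ and $\|g\|_Q\to0$, then $B(f,g)\to0$, uniformly for $f$ in a precompact subset of $X$.
\end{lemm}
\begin{proof}
(i) Put $f=J_\mu\theta$ and $b=\na^\perp\phi$. In case (A), $f\in H^2_{loc}$ and $b$ has compact support. In case (B), $f\in H^2\cap H^1_0$ and $b$ is tangent to $\pa\Omega$, so $b\cdot\na f\in H^1_0$. In both cases $b\cdot\na f^2$ and $b\cdot\na|\na f|^2$ have integral zero. Therefore, by \eqref{alg},
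\[
\int_\Omega\theta\,\na^\perp f\cdot\na\phi=\int_\Omega(\Delta f-\mu f)\,b\cdot\na f=-\int_\Omega\na f\otimes\na f:\na b=\int_\Omega q(\na f)\cdot L\phi .
\]
We integrate this over $\mu<m$ and use $\|\na J_\mu\theta\|_{L^2}^2\le\mu^{-1}\|\theta\|_{L^2}^2$ for $\mu>m$. This gives \eqref{trunc}. If $\Lambda^{-2s}\theta\in H_0^1$, then $G_m\theta\to\Lambda^{-2s}\theta$ in $H^1_0$ by \eqref{nu}, and the last claim follows.

(ii) Here $g\rightharpoonup0$ in $X$, so $\|g\|_{-s-\delta,D}\to0$. By \eqref{off}, $B(f,g)\to0$ for each $f\in L^2$. A precompact subset of $X$ is covered by finitely many arbitrarily small balls with centers in $L^2$, and we conclude by \eqref{sharp}.
\end{proof}

Given $\omega\in L^1(\Omega)\setminus L^{p_s,2}(\Omega)$, we use the norm
\[
\|g\|_\omega=\sup_{\tau>0}\frac{m_g(\tau)}{m_\omega(\tau)}.
\]
Thus $\|g\|_\omega\le1$ means $g\prec\omega$, and $\|g\|_Q\le C\|g\|_{L^1}\le C\|\omega\|_{L^1}\|g\|_\omega$. The next theorem is a converse to the bound $\|N\|_Q\le H$, by means of functions that are small in this norm.

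\begin{theo}\label{blocks}
Let $\omega\in L^1\setminus L^{p_s,2}$, $f\in Q$, $h\ge\|f\|_Q$ and $\eps>0$. There are bounded $C^1$ maps $w,v:\R\to L^\infty(\Omega)$ such that, at every $t\in\R$,
\begin{equation}\label{block}
\|N(w)-\pa_tv-f\|_Q+|H(w)-h|+\|\pa_tw\|_Q+\|v\|+\|w\|_\omega+\|v\|_\omega\le\eps .
\end{equation}
\end{theo}
We postpone its proof to the Appendix.

\section{Proof of Theorem \ref{main}}
Let $E$ be a bounded continuous function of time. A weakly continuous map $\theta$ from a closed time interval to $X$ is a \emph{subsolution with level $E$} if
\begin{equation}\label{sub}
\Big\|\theta(t_2)-\theta(t_1)-\int_{t_1}^{t_2}N(\theta)\,dt\Big\|_Q+\int_{t_1}^{t_2}H(\theta)\,dt\le\int_{t_1}^{t_2}E\,dt\qquad\text{for all }t_1<t_2 .
\end{equation}
The integral of $N(\theta)$ is a Bochner integral, since $X$ is separable and $N$ is continuous. An admissible weak solution is a subsolution with level $H(\theta_0)$. Conversely, a subsolution solves the equation on any interval where $H(\theta)=E$ almost everywhere. A map that is a subsolution with level $E$ on two adjacent intervals is one on their union.

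\begin{lemm}\label{convex}
{\rm(i)} A subsolution satisfies $H(\theta(t))\le E(t)$ for all $t$, and $\|\theta(t_2)-\theta(t_1)\|_Q\le\int_{t_1}^{t_2}E$.

{\rm(ii)} A countable convex combination of subsolutions with uniformly bounded levels is a subsolution, whose level is the same combination of the levels.

{\rm(iii)} The function $F(\theta,g)=\|g-N(\theta)\|_Q+H(\theta)$ is convex on $X\times Q$. If $\theta$ is a subsolution and $\theta_\ell(t)=\ell^{-1}\int_t^{t+\ell}\theta$, then $F(\theta_\ell(t),\pa_t\theta_\ell(t))\le\ell^{-1}\int_t^{t+\ell}E$.
\end{lemm}
\begin{proof}
Part (i) follows from \eqref{sub}, \eqref{sharp} and the weak lower semicontinuity of $H$. Let a bar denote the average with respect to a probability measure. Because $N$ and $H$ are quadratic, \eqref{sharp} gives
\[
\big\|\overline{N(\theta)}-N(\bar\theta)\big\|_Q=\big\|\overline{N(\theta-\bar\theta)}\big\|_Q\le\overline{H(\theta-\bar\theta)}=\overline{H(\theta)}-H(\bar\theta).
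\]
Parts (ii) and (iii) follow from this and the triangle inequality.
\end{proof}

For an open interval $I$, let $\cY=C(I;X)\cap C^1(I;Q)$. For $\theta\in\cY$ we write $\cR(\theta)=\pa_t\theta-N(\theta)\in C(I;Q)$. Theorem \ref{blocks} allows us to trade this error for Hamiltonian.

\begin{lemm}\label{pert}
Let $\omega\in L^1\setminus L^{p_s,2}$ and $\theta\in\cY$. Let $h\ge\|\cR(\theta)\|_Q$ and $\eps>0$ be continuous functions on $I$. There is $z\in C^1(I;L^\infty)$ such that each of
\[
\|\cR(\theta+z)\|_Q,\qquad|H(\theta+z)-H(\theta)-h|,\qquad|H(z)-h|,\qquad\|z\|_\omega
\]
is at most $\eps(t)$ at every $t\in I$.
\end{lemm}
\begin{proof}
Put $f=\cR(\theta)$. Choose a locally finite family $\chi_k\in C_0^\infty(I)$, $k\ge1$, with $\sum\chi_k^2=1$, and times $t_k$, such that
\[
\|f(t)-f(t_k)\|_Q+|h(t)-h(t_k)|\le\eps(t)/2\qquad\text{on }\supp\chi_k .
\]
Let $w_k,v_k$ be given by Theorem \ref{blocks} for $f(t_k)$, $h(t_k)$ and a number $\eps_k$ to be chosen. Set
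\[
z_k=\chi_kw_k+\chi_k^2v_k,\qquad Z_k=\sum_{j<k}z_j,\qquad z=\sum_kz_k .
\]
Suppose that $Z_k$ has been fixed, and let $\eps_k\to0$. Uniformly in $t$, the function $z_k$ stays bounded in $X$, while $\|z_k\|_\omega$, $\|w_k\|_Q$, $\|v_k\|_Q$ and $\|z_k-\chi_kw_k\|$ tend to zero. The images of $\supp\chi_k$ under $\theta$ and $Z_k$ are compact in $X$, so Lemma \ref{stress}(ii) gives $B(\theta,z_k)+B(Z_k,z_k)\to0$ uniformly. Moreover,
\begin{align*}
\pa_tz_k-N(z_k)+\chi_k^2f(t_k)={}&\chi_k'w_k+(\chi_k^2)'v_k+\chi_k\pa_tw_k\\
&-\chi_k^2\big(N(w_k)-\pa_tv_k-f(t_k)\big)+N(\chi_kw_k)-N(z_k)
\end{align*}
tends to zero in $Q$, and $H(z_k)-\chi_k^2h(t_k)\to0$, both uniformly. All these quantities vanish outside $\supp\chi_k$. We may therefore fix $\eps_k$ so that, on $I$,
\begin{multline*}
\|\pa_tz_k-N(z_k)+\chi_k^2f(t_k)\|_Q+|H(z_k)-\chi_k^2h(t_k)|\\
+2B(\theta,z_k)+2B(Z_k,z_k)+\|z_k\|_\omega\le2^{-k-1}\eps .
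\end{multline*}
The four bounds now follow from \eqref{sharp} and the locally finite expansions
\begin{gather*}
\cR(\theta+z)=f+\sum_k\big(\pa_tz_k-N(z_k)-2N(\theta+Z_k,z_k)\big),\\
H(z)=\sum_k\big(H(z_k)+2(Z_k,z_k)\big),\qquad H(\theta+z)-H(\theta)=H(z)+2\sum_k(\theta,z_k).\qedhere
\end{gather*}
\end{proof}

\noindent{\bf Step 1.} (Square integrable data) We show that every $\theta_0\in L^2$ is the datum of a weak solution with constant Hamiltonian and with values in $\cC_{\theta_0}$.

The operator $G_m$ is diagonal in the basis $\varphi_j$, with eigenvalues $0<g_j\le\nu((0,m))/\lambda_j$. Its finite truncations therefore converge to it in the operator norm from $L^2$ to $H_0^1$. Approximating finitely many of the functions $\sqrt{g_j}\varphi_j$ in $H^1_0$, we find $\beta_1,\dots,\beta_n\in C_0^\infty(\Omega)$ such that
\[
\widetilde G_mf=\sum_i\langle f,\beta_i\rangle\beta_i\qquad\text{satisfies}\qquad\|\widetilde G_m-G_m\|_{L^2\to H^1_0}\le1/m .
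\]
The equation
\[
\pa_t\Phi_t(x)=\sum_i\Big(\int_\Omega\theta_0(y)\beta_i(\Phi_t(y))\,dy\Big)\na^\perp\beta_i(\Phi_t(x)),\qquad\Phi_0(x)=x,
\]
is a globally Lipschitz ODE in $C(\overline\Omega;\R^2)$. Its solution is the flow of a divergence-free field that is smooth in $x$ and supported in a fixed compact subset of $\Omega$. Hence $\theta_m(t)=\theta_0\circ\Phi_t^{-1}$ is a rearrangement of $\theta_0$, and
\begin{equation}\label{approx}
\frac d{dt}\langle\theta_m,\phi\rangle=\int_\Omega\theta_m\na^\perp\widetilde G_m\theta_m\cdot\na\phi\,dx=\langle N(\theta_m),\phi\rangle+O(m^{-s})
\end{equation}
for each $\phi\in\cT$, uniformly in $t$, by \eqref{trunc}. Taking $\phi=\beta_i$ in the first equality shows that $\langle\theta_m,\widetilde G_m\theta_m\rangle=\sum_i\langle\theta_m,\beta_i\rangle^2$ is constant. Since $\widetilde G_m\to\Lambda^{-2s}$ in the operator norm of $L^2$, we get $H(\theta_m(t))\to H(\theta_0)$.

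The $\theta_m$ take values in $\cC_{\theta_0}$, which is compact in $X$ by Lemma \ref{orbit}, and the functions $\langle\theta_m,\phi\rangle$ are Lipschitz uniformly in $m$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $X$ at every $t$ to a continuous limit. By \eqref{approx}, the limit is the required solution.

\medskip
\noindent{\bf Step 2.} (Weak limits) Let $\cC$ be either $X$ or one of the sets $\cC_g$. We claim that every $\vartheta\in\cC$ is the initial value of a subsolution on $[0,\infty)$ with level $H(\vartheta)$ and with values in $\cC$.

Let $\theta_n$ be the solution of Step 1 with datum $e^{\Delta/n}\vartheta\in L^2\cap\cC$. It takes values in $\cC$, and its constant Hamiltonian increases to $H(\vartheta)$ as $n\to\infty$. The sequence is bounded in $X$ and uniformly Lipschitz in $Q$. Along a subsequence, $\theta_n(t)\to\theta(t)\in\cC$ for every $t$, in $Q$ and weakly in $X$, and $\theta$ is weakly continuous. With $y_n=\theta_n-\theta$,
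\[
\theta_n(t_2)-\theta_n(t_1)-\int_{t_1}^{t_2}N(\theta)\,dt=\int_{t_1}^{t_2}\big(N(y_n)+2N(\theta,y_n)\big)dt .
\]
At each time, $N(\theta,y_n)\to0$ in $Q$ by Lemma \ref{stress}(ii), and $\|N(y_n)\|_Q\le H(y_n)\to H(\vartheta)-H(\theta)$. Dominated convergence gives \eqref{sub} with $E=H(\vartheta)$.

If $\theta_0\in L^{p_s,2}$, we take $\vartheta=\theta_0$ and $\cC=\cC_{\theta_0}$. This set is compact, so the convergence is strong and $H(\theta(t))=H(\theta_0)$ for all $t$. Thus $\theta$ is a strongly continuous weak solution, and Theorem \ref{main} is proved for these data.

\medskip
\noindent{\bf Step 3.} (A strict subsolution) The rest of the proof applies in each of two settings:
\begin{itemize}
\item[(a)] $\theta_0\in X\cap L^1$ is not in $L^{p_s,2}$, $\cC=\cC_{\theta_0}$ and $\omega=\theta_0$;
\item[(b)] $\theta_0\in X$ is arbitrary, $\cC=X$ and $\omega$ is any function in $L^1\setminus L^{p_s,2}$.
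\end{itemize}
For Theorem \ref{main} we use (a) if $\theta_0\in L^1$, and (b) otherwise. Let $E_0=H(\theta_0)$, and let $\cS$ be the set of subsolutions on $[0,\infty)$ with level $E_0$, with values in $\cC$ and with initial value $\theta_0$. It is nonempty by Step 2 and convex by Lemma \ref{convex}. With the convention $\inf\emptyset=\infty$, define
\[
T_*=\inf\{t\ge0:\ H(\theta(t))<E_0\text{ for some }\theta\in\cS\}.
\]
For $t<T_*$, any two elements of $\cS$ and their midpoint have Hamiltonian $E_0$, so they are equal. By weak continuity, all elements of $\cS$ coincide for $t\le T_*$, and they solve the equation there. If $T_*=\infty$, the proof is finished.

Let $T_*<\infty$. Choose $t_n\to T_*$ and $\theta^n\in\cS$, $n\ge1$, with $d_n=E_0-H(\theta^n(t_n))>0$. On $[t_n,\infty)$ we replace $\theta^n$ by the subsolution of Step 2 that starts from $\theta^n(t_n)$ at time $t_n$, and has level $E_0-d_n$. The modified $\theta^n$ is a subsolution on $[0,\infty)$ with level $E_0-d_n\min\{1,(t-t_n)_+\}$. By Lemma \ref{convex}(ii), $\bar\theta=\sum2^{-n}\theta^n$ belongs to $\cS$ and has the continuous level
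\[
\bar E(t)=E_0-\sum_n2^{-n}d_n\min\{1,(t-t_n)_+\}.
\]
We have $\bar E<E_0$ on all of $I=(T_*,\infty)$.

\medskip
\noindent{\bf Step 4.} (Regularization in time) In this step and the next, we use only that $\bar\theta$ is a subsolution on $\overline I$ with level $\bar E$ and with values in $\cC$. Let $E>\bar E$ and $\eta>0$ be continuous functions on $I$. Take a locally finite partition of unity $\zeta_k\in C_0^\infty(I)$, $k\ge1$, and put
\[
\vartheta_k(t)=\frac{1-\ell_k}{\ell_k}\int_t^{t+\ell_k}\bar\theta\,dt',\qquad0<\ell_k<1 .
\]
Then $\vartheta_k\in\cY$. By Lemma \ref{convex} and $F(0,0)=0$,
\[
\|\vartheta_k-\bar\theta\|_Q\le C\ell_k,\qquad F(\vartheta_k,\pa_t\vartheta_k)\le\frac1{\ell_k}\int_t^{t+\ell_k}\bar E\,dt'.
\]
We choose $\ell_k$ so small that, on $\supp\zeta_k$,
\[
F(\vartheta_k,\pa_t\vartheta_k)<\tfrac12(E+\bar E),\qquad C\ell_k|\zeta_k'|\le2^{-k-1}(E-\bar E),\qquad C\ell_k\le\eta .
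\]
Let $\vartheta=\sum\zeta_k\vartheta_k\in\cY$ and $c=\sum\zeta_k\ell_k>0$. Since $\sum\zeta_k'=0$, we have $\pa_t\vartheta=\sum\zeta_k\pa_t\vartheta_k+\sum\zeta_k'(\vartheta_k-\bar\theta)$. The convexity of $F$ and of the closed set $\cC$ gives, on $I$,
\begin{equation}\label{strict}
\|\cR(\vartheta)\|_Q+H(\vartheta)<E,\qquad\|\vartheta-\bar\theta\|_Q\le\eta,\qquad\vartheta(t)\in(1-c(t))\,\cC .
\end{equation}

\medskip
\noindent{\bf Step 5.} (Iteration) Starting from $\theta^{(0)}=\vartheta$, we construct $\theta^{(n)}\in\cY$ with
\[
D_n:=E-H(\theta^{(n)})>\|\cR(\theta^{(n)})\|_Q\qquad\text{on }I.
\]
Given $\theta^{(n)}$, let $d=\min\{D_n-\|\cR(\theta^{(n)})\|_Q,\ D_n/4\}$, a positive continuous function. Apply Lemma \ref{pert} with
\[
h=D_n-d,\qquad\eps=\min\{d/3,\ 2^{-n-1}c,\ 2^{-n-1}\eta\},
\]
call the result $z^{(n)}$, and put $\theta^{(n+1)}=\theta^{(n)}+z^{(n)}$. Then $|D_{n+1}-d|\le d/3$, so that
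\[
\|\cR(\theta^{(n+1)})\|_Q\le d/3<D_{n+1}\le D_n/3,\qquad\|z^{(n)}\|^2\le h+\eps\le D_n\le3^{-n}D_0 .
\]
Consequently $\theta^{(n)}$ converges in $X$, locally uniformly on $I$, to some $\theta\in C(I;X)$. Both $D_n$ and $\cR(\theta^{(n)})$ tend to zero locally uniformly, and hence
\begin{equation}\label{limit}
H(\theta(t))=E(t),\qquad\theta(t_2)-\theta(t_1)=\int_{t_1}^{t_2}N(\theta)\,dt\qquad(t,t_1,t_2\in I).
\end{equation}
The series $\theta(t)-\vartheta(t)=\sum z^{(n)}(t)$ also converges in $L^1$, and $\|\theta-\vartheta\|_\omega\le\min\{c,\eta\}$. With \eqref{strict}, this gives
\begin{equation}\label{close}
\|\theta(t)-\bar\theta(t)\|_Q\le C\eta(t),
\end{equation}
where $C$ does not depend on $\eta$. In setting (a) it also gives $\|\theta(t)\|_\omega\le(1-c)+c=1$, that is, $\theta(t)\prec\theta_0$.

\medskip
\noindent{\bf Step 6.} (Conclusion) We take $E\equiv E_0$ and $\eta(t)=(t-T_*)/j$, with any $j\ge1$, and we set $\theta=\bar\theta$ on $[0,T_*]$. Then $\theta$ takes values in $\cC$, and $H(\theta(t))\le E_0$, with equality except possibly at $t=T_*$. If $T_*=0$, equality holds there too. By \eqref{close}, $\theta$ is continuous in $Q$ at $T_*$, and so it is weakly continuous in $X$ on $[0,\infty)$. Letting $t_1\downarrow T_*$ in \eqref{limit} and using Step 3, we obtain \eqref{weak} for all $t$. Finally, weak continuity and $H(\theta)\le E_0$ imply strong continuity at every time at which $H(\theta(t))=E_0$. This proves Theorem \ref{main}. \qed

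\section{Proof of Theorem \ref{second}}
We work in setting (b) of Step 3.

(i) Admissible weak solutions belong to $\cS$, so they coincide for $t\le T_*$. Fix $t>T_*$. By \eqref{close}, the values $\theta(t)$ obtained in Step 6 tend to $\bar\theta(t)$ in $Q$ as $j\to\infty$. None of them equals $\bar\theta(t)$, because $H(\bar\theta(t))\le\bar E(t)<E_0$. Hence there are infinitely many of them.

(ii) Apply Steps 4 and 5 on $I=(0,\infty)$ to any $\bar\theta\in\cS$, with $\bar E\equiv E_0$ and $\eta(t)=t$. As $t\downarrow0$, we have $\theta(t)\rightharpoonup\theta_0$ by \eqref{close}, and $H(\theta(t))=E(t)\to E_0$. Thus the datum is attained strongly.

(iii) All the arguments so far apply in case (B), which proves the first assertion. The second follows from a relative energy argument, as in \cite{BDS}. Put $\tilde\psi=\Lambda^{-2s}\tilde\theta$. For $\psi\in\cT\subset\cD(\Lambda^2)$, Lemma \ref{stress}(i) gives $\langle N(\Lambda^{2s}\psi),\psi\rangle=0$. In particular $\langle N(\tilde\theta),\tilde\psi\rangle=0$, and so $H(\tilde\theta)\equiv E_0$. Differentiating the cubic identity at $\tilde\psi$ and using $N(\tilde\theta)=\pa_t\tilde\theta$, we find
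\[
2\langle N(\tilde\theta,g),\tilde\psi\rangle+\langle\pa_t\tilde\theta,\Lambda^{-2s}g\rangle=0
\]
for $g\in\Lambda^{2s}\cT$, and by density for all $g\in X$. Let $\theta$ be an admissible weak solution with the same datum. Since
\[
\langle\theta(t'),\tilde\psi(t')\rangle-\langle\theta(t),\tilde\psi(t)\rangle=\Big\langle\int_t^{t'}N(\theta),\tilde\psi(t)\Big\rangle+\langle\tilde\theta(t')-\tilde\theta(t),\Lambda^{-2s}\theta(t')\rangle,
\]
the function $\langle\theta,\tilde\psi\rangle$ is Lipschitz. Almost everywhere, its derivative is
\[
\langle N(\theta),\tilde\psi\rangle+\langle\pa_t\tilde\theta,\Lambda^{-2s}\theta\rangle=\langle N(\theta-\tilde\theta),\tilde\psi\rangle .
\]
Admissibility and \eqref{sharp} now yield
\[
H(\theta(t)-\tilde\theta(t))\le2E_0-2s\langle\theta(t),\tilde\psi(t)\rangle\le2s\int_0^t\|L\tilde\psi\|_{L^\infty}H(\theta-\tilde\theta)\,dt',
\]
and Gronwall's inequality gives $\theta=\tilde\theta$ on $[0,T]$. \qed

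\section*{Appendix: Proof of Theorem \ref{blocks}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\noindent{\bf Step 1.} (Reduction to segments) Let $\cA$ be the set of pairs $(f,h)\in Q\times[0,\infty)$ for which \eqref{block} can be achieved for every $\eps>0$. This set is closed. It is a cone, because $(w,v)$ may be replaced by $(cw,c^2v)$. It is also closed under addition. Indeed, choose $(w_1,v_1)$ for one pair, and then $(w_2,v_2)$ for the other with a much smaller $\eps$. The set $w_1(\R)$ is bounded in $L^\infty$, hence precompact in $X$. By Lemma \ref{stress}(ii), $B(w_1,w_2)$ is then uniformly small, and $(w_1+w_2,v_1+v_2)$ serves for the sum.

Fix $\gamma\in C_0^\infty((-1,1))$ with $\sum_{k\in\mathbb Z}\gamma^2(\tau-k)=1$, so that $\int\gamma^2=1$. For a unit vector $\xi$, a length $\ell>0$ and $y\in\Omega$ with $\dist(y,\pa\Omega)>\ell$, define
\[
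\langle f_y,\phi\rangle=\int\gamma^2(\tau)\,q(\xi)\cdot L\phi(y+\ell\tau\xi^\perp)\,d\tau=-\frac1\ell\int(\gamma^2)'(\tau)\,\xi\cdot\na\phi(y+\ell\tau\xi^\perp)\,d\tau .
\]
The second form comes from \eqref{alg}. By \eqref{korn} and \eqref{HB}, $f_y\in Q$ and
\begin{equation}\label{holder}
\|f_y-f_{y'}\|_Q\le C\ell^{-1}|y-y'|^{1/2}.
\end{equation}
It suffices to prove that
\begin{equation}\label{goal}
(f_y,1)\in\cA\qquad\text{whenever }\dist(y,\pa\Omega)>2\ell .
\end{equation}
To see this, let $0\le\rho\in C_0^\infty(\Omega)$ and let $\ell$ be small. Integrating \eqref{goal} against $\rho(y)dy$, we see that the closed convex cone $\cA$ contains $([\rho_\ell q(\xi)],\int\rho)$, where $\rho_\ell(x)=\int\gamma^2(\tau)\rho(x-\ell\tau\xi^\perp)d\tau$. We let $\ell\to0$ and use density to get $([\rho q(\xi)],\int\rho)\in\cA$ for all $0\le\rho\in L^1$. Every unit vector has the form $q(\xi)$. Hence $([R],\|R\|_{L^1})\in\cA$ for simple functions $R$, and then for all $R\in L^1$. Adding the pairs for $R$ and $-R$ gives $(0,h)\in\cA$ for all $h\ge0$. Thus $\cA$ contains every $(f,h)$ with $h>\|f\|_Q$, and by closedness those with $h=\|f\|_Q$.

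A rigid change of coordinates acts on $q$ and on $L\phi$ by the same rotation, so it leaves $Q$ and $N$ unchanged. In proving \eqref{goal} we may thus assume $y=0$ and $\xi=e_1$. Then $q(\xi)=e_1$, and $[Pe_1]=\pa_1\pa_2P$ for $P\in C_0^\infty(\Omega)$. Below, constants may depend on $\ell$, but not on time or on the parameters $M,r,K,n$.

\medskip
\noindent{\bf Step 2.} (One scale) Fix a smooth function $a$, compactly supported in the unit disc, with $\int a^2=1$. For $M\ge1$ let
\[
U(x)=\sqrt{2/s}\,M^{s-2}a(x)\cos(Mx_1),\qquad W=(\pa_2^2-\pa_1^2)U .
\]
Uniformly in $x$,
\begin{equation}\label{prof}
\begin{gathered}
|U|+|\pa_2U|\le CM^{s-2},\qquad|W|\le CM^s,\qquad|(\Delta+M^2)W|\le CM^{s+1},\\
\na W=-\sqrt{2/s}\,M^{s+1}a\sin(Mx_1)e_1+O(M^s).
\end{gathered}
\end{equation}
We concentrate this packet at a scale $r<\ell/2$ and move it along its crests. For $\tau\in\R$, put $x^k=(x-\ell(\tau-k)e_2)/r$ and
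\[
w_r(\tau)=r^{-1-s}\sum_k\gamma(\tau-k)W(x^k),\qquad P_r(\tau)=r^{-2}\sum_k\gamma^2(\tau-k)a^2(x^k),
\]
\[
\bar P_r=\int_0^1P_r\,d\tau,\qquad v_r(\tau)=\int_0^\tau\pa_1\pa_2\big(P_r(\tau')-\bar P_r\big)d\tau'.
\]
These functions are smooth, $1$-periodic in $\tau$ and compactly supported in $\Omega$. Each sum has at most two nonzero terms, with disjoint supports, and $\int_\Omega P_r=1$. We measure size at scale $r$ by
\[
|g|_r=\max\{r^{1+s}\|g\|_{L^\infty},\ r^{s-1}\|g\|_{L^1}\}.
\]
By \eqref{sob} and H\"older's inequality, $\|g\|_{-\alpha,D}\le C_\alpha r^{\alpha-s}|g|_r$ for $0<\alpha<1$. With \eqref{off}, this gives
\begin{equation}\label{scales}
\|g\|\le C|g|_r,\qquad B(g,g')\le C(r'/r)^\delta|g|_r|g'|_{r'}.
\end{equation}
We claim that, for all $\tau$,
\begin{gather}
|w_r|_r\le CM^s,\qquad|v_r|_r\le Cr^{s-2},\qquad\|\pa_\tau w_r\|_Q\le CM^{s-2}r^{2-s},\label{size}\\
\|N(w_r)-\pa_\tau v_r-f_0\|_Q+|H(w_r)-1|\le C(M^{s-1}+r^{1/2}).\label{one}
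\end{gather}

The first bound in \eqref{size} is immediate from \eqref{prof}. For the second, note that
\[
\ell\,\pa_2P_r=\widetilde P_r-\pa_\tau P_r,\qquad\widetilde P_r=r^{-2}\sum_k(\gamma^2)'(\tau-k)a^2(x^k).
\]
Therefore $\ell\int_0^\tau\pa_1\pa_2P_r=\pa_1P_r(0)-\pa_1P_r(\tau)+\int_0^\tau\pa_1\widetilde P_r$. Since $|\pa_1P_r|_r+|\pa_1\widetilde P_r|_r\le Cr^{s-2}$, this integral has size at most $Cr^{s-2}$ for $0\le\tau\le1$. The case $\tau=1$ bounds $\pa_1\pa_2\bar P_r$, and the bound on $v_r$ follows by periodicity. For the third, write
\[
w_r=(\pa_2^2-\pa_1^2)U_r=[2U_re_2],\qquad U_r=r^{1-s}\sum_k\gamma(\tau-k)U(x^k).
\]
Then $\|\pa_\tau w_r\|_Q\le2\|\pa_\tau U_r\|_{L^1}\le Cr^{3-s}(\|U\|_{L^1}+r^{-1}\|\pa_2U\|_{L^1})\le CM^{s-2}r^{2-s}$.

To prove \eqref{one}, let $\kappa=M/r$ and $g=(\Delta+\kappa^2)w_r$. By \eqref{prof} and \eqref{scales}, $\kappa^{-2}\|g\|\le CM^{s-1}$. From $(\mu-\Delta)w_r=(\mu+\kappa^2)w_r-g$ we obtain
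\[
\na J_\mu w_r=\frac{\na w_r}{\mu+\kappa^2}+\frac{\na J_\mu g}{\mu+\kappa^2}.
\]
The last term has norm at most $\kappa^{-2}\|g\|$ in $L^2(dx\,d\nu)$. For the first term we use $\int(\mu+\kappa^2)^{-2}d\nu=s\kappa^{-2-2s}$ and, from \eqref{prof},
\[
\sqrt s\,\kappa^{-1-s}\na w_r=-\sqrt2\,r^{-1}\sum_k\gamma(\tau-k)a(x^k)\sin(\kappa x_1)e_1+O_{L^2}(M^{-1}).
\]
It follows that
\begin{equation}\label{osc}
\big\|N(w_r)-[P_r(1-\cos2\kappa x_1)e_1]\big\|_Q+\Big|H(w_r)-\int_\Omega P_r(1-\cos2\kappa x_1)\,dx\Big|\le CM^{s-1}.
\end{equation}
We remove the oscillating terms using $\|\na^jP_r\|_{L^1}\le Cr^{-j}$ for $j\le2$. One integration by parts gives $|\int P_r\cos2\kappa x_1|\le C/M$. Next, let
\[
Z=-\frac{P_r\cos2\kappa x_1}{2\kappa^2},\qquad R=\big(\tfrac12(\pa_1^2-\pa_2^2)Z,\ \pa_1\pa_2Z\big).
\]
Integration by parts shows that $[R]=0$, while $\|R-P_r\cos(2\kappa x_1)e_1\|_{L^1}\le C/M$. Thus \eqref{osc} becomes
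\[
\|N(w_r)-\pa_1\pa_2P_r\|_Q+|H(w_r)-1|\le CM^{s-1}.
\]
Finally, $\pa_1\pa_2P_r-\pa_\tau v_r=\pa_1\pa_2\bar P_r=\int a^2(x)f_{rx}\,dx$. By \eqref{holder}, this is within $Cr^{1/2}$ of $f_0$ in $Q$, and \eqref{one} is proved.

\medskip
\noindent{\bf Step 3.} (Many scales) We now spread the Hamiltonian over many scales, with weights dictated by $\omega$. Let $K>\max\{2,2/\ell\}$, $r_j=K^{-j}$ and
\[
c_j=r_j^{1+s}\big(\omega^*(r_j^2)-\omega^*(r_{j-1}^2)\big)\ge0,\qquad j\ge1 .
\]
Then $\sum c_j^2=\infty$. Otherwise, by Young's inequality, the sequence
\[
r_j^{1+s}\omega^*(r_j^2)=r_j^{1+s}\omega^*(1)+\sum_{i=1}^jK^{-(1+s)(j-i)}c_i
\]
would be square summable. By monotonicity of $\omega^*$, the integral $\int_0^1\tau^s\omega^*(\tau)^2d\tau$ would be finite, contrary to $\omega\notin L^{p_s,2}$.

If $|g_j|_{r_j}\le1$, then $m_{g_j}(\tau)\le r_j^{-1-s}\min\{\tau,r_j^2\}$. Consequently,
\[
\sum_{j=1}^nc_jm_{g_j}(\tau)\le\int_0^\tau\sum_{j\ge1:\ r_j^2>\tau'}\big(\omega^*(r_j^2)-\omega^*(r_{j-1}^2)\big)\,d\tau'\le m_\omega(\tau),
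\]
because the inner sum telescopes to at most $\omega^*(\tau')$. For large $n$, put $S_n=(\sum_{j\le n}c_j^2)^{1/2}$ and $\alpha_j=c_j/S_n$. We have shown that $S_n\to\infty$ and that, for any $g_j\in L^\infty$,
\begin{equation}\label{dom}
\sum_{j=1}^n\alpha_j^2=1,\qquad\Big\|\sum_{j=1}^n\alpha_jg_j\Big\|_\omega\le\frac1{S_n}\max_{j\le n}|g_j|_{r_j}.
\end{equation}
We let the packets of scale $r_j$ travel at the rate $V_j=\alpha_jMr_j^{s-2}$, and define
\[
w(t)=\sum_{j=1}^n\alpha_jw_{r_j}(V_jt),\qquad v(t)=\frac1M\sum_{j=1}^n\alpha_jr_j^{2-s}v_{r_j}(V_jt).
\]
These are bounded $C^1$ maps into $L^\infty$, and $\pa_tv=\sum\alpha_j^2(\pa_\tau v_{r_j})(V_jt)$. From \eqref{size}, \eqref{scales} and \eqref{dom},
\begin{gather*}
\|\pa_tw\|_Q\le C\sum_j\alpha_jV_jM^{s-2}r_j^{2-s}=CM^{s-1},\qquad\|w\|_\omega+\|v\|_\omega\le CM^s/S_n,\\
\|v\|^2\le CM^{-2}\sum_{i,j}\alpha_i\alpha_jK^{-\delta|i-j|}\le CM^{-2}.
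\end{gather*}
In $N(w)$ and $H(w)$, the interactions between different scales contribute at most
\[
\sum_{i\ne j}\alpha_i\alpha_jB\big(w_{r_i}(V_it),w_{r_j}(V_jt)\big)\le CM^{2s}\sum_{i\ne j}\alpha_i\alpha_jK^{-\delta|i-j|}\le CM^{2s}K^{-\delta}.
\]
The diagonal terms are controlled by \eqref{one} and $\sum\alpha_j^2=1$. Altogether, the left-hand side of \eqref{block}, with $(f,h)=(f_0,1)$, is at most
\[
C\big(M^{s-1}+K^{-1/2}+M^{2s}K^{-\delta}+M^s/S_n\big).
\]
Since $s<1$, this is less than $\eps$ if we choose first $M$, then $K$, and then $n$ large. This proves \eqref{goal} and Theorem \ref{blocks}. \qed

\end{document}
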